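\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\step}[2]{\medskip\noindent\textit{\textbf{Step #1:} #2}}

\begin{document}
\title[The Prime Wiener-Wintner Theorem]{A Short Proof of the Wiener-Wintner Theorem Along the Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
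We give a short proof of the following theorem of Fornal, Fragkos, Krause, Lacey, Mousavi and Sun. If $(X,\nu,T)$ is a measure-preserving system and $f\in L^r(X)$, $1<r\le\infty$, then for almost every $x$ the averages
\[
\frac1N\sum_{n\le N}e^{2\pi i p_n\theta}f(T^{p_n}x)
\]
converge for \emph{all} $\theta$, where $p_n$ is the $n$th prime.

The proof uses no Gowers norms, inverse theorems or nilsequences, and no structure theory of dynamical systems. Their place is taken by an elementary Type II estimate for sums whose frequency varies with the base point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(X,\nu,T)$ is a \emph{measure-preserving system}: $\nu$ is a probability measure on $X$, and $T\colon X\to X$ is a measurable map that preserves $\nu$. Neither ergodicity nor invertibility is assumed. Write $e(t)\coloneqq e^{2\pi it}$. Wiener and Wintner \cite{WW} showed that Birkhoff's averages can be twisted by all characters at once, outside a single null set.

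\begin{theorem}[Wiener-Wintner]\label{t:WW}
If $f\in L^1(X)$, then for almost every $x$ the limit
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}e(n\theta)f(T^nx)
\]
exists for every $\theta\in\mathbb R$.
\end{theorem}

Our subject is the version for the primes $\PP=\{p_1<p_2<\cdots\}$, due to Fornal, Fragkos, Krause, Lacey, Mousavi and Sun \cite{F+}.

\begin{theorem}\label{t:primes}
Let $1<r\le\infty$ and $f\in L^r(X)$. There is a set $X_f\subset X$ of full measure such that
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}\Phi(p_n\theta)f(T^{p_n}x)
\]
exists for all $x\in X_f$, all $\theta\in\mathbb R$, and all continuous $1$-periodic $\Phi\colon\mathbb R\to\mathbb C$.
\end{theorem}

The case $\Phi=1$ is the prime ergodic theorem of Bourgain \cite{B} and Wierdl \cite{W}, which is false for $r=1$ by LaVictoire \cite{LV}. The book \cite{As} surveys Wiener-Wintner theorems. Fornal and Krause \cite{FK} have since proved double recurrence along the primes, and for other weights with a good approximation in a Gowers norm.

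\medskip

As in \cite{F+}, we compare the weight $\Lambda'(n)\coloneqq\one_\PP(n)\log n$ with the model of Heath-Brown \cite{HB}. For $Q$ a power of two, put
\[
\Lambda_Q\coloneqq\sum_{Q/2<q\le Q}\frac{\mu(q)}{\phi(q)}c_q,\qquad
\Lambda_{\le Q}\coloneqq\sum_{q\le Q}\frac{\mu(q)}{\phi(q)}c_q,
\]
where $c_q$ is the Ramanujan sum. For any weight $w$, put
\[
W_N^\theta(w,f)(x)\coloneqq\frac1N\sum_{n\le N}w(n)e(n\theta)f(T^nx).
\]
In \cite{F+} these averages are controlled by the $U^3$ norm of $w$. The error in the model is then bounded by means of a quasipolynomial $U^3$ inverse theorem, the equidistribution theory of nilsequences and a Siegel zero correction, building on Green and Tao \cite{GT} and Leng \cite{L}. The norm of $\Lambda_Q$ is bounded by a combinatorial analysis on the cube. We estimate the averages directly instead.

The first estimate, Proposition \ref{p:fixed}, is the maximal inequality
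\[
\Bigl\|\sup_{N\ge Q^8}\sup_\theta|W_N^\theta(\Lambda_Q,f)|\Bigr\|_2\lesssim_\epsilon Q^{\epsilon-1/2}\|f\|_2 .
\]
It is summable in $Q$. Since $\Lambda_Q$ is a trigonometric polynomial, Theorem \ref{t:WW} and dominated convergence then give convergence for the model.

The second estimate, Proposition \ref{p:compare}, says that the model can replace $\Lambda'$, and it holds the main new idea. Work on $\Z$, and let $\theta_x$ be the worst frequency at $x$. Only a few frequencies can occur often. For each of these the average is a convolution, and the classical estimates for exponential sums over primes apply. Among the remaining points, $\theta_{x'}-\theta_x$ is rarely in the major arcs. There we sieve, and meet sums $\sum_b e(ab\theta_x)f(x+ab)$. If many of these are large, the Cauchy-Schwarz inequality produces many relations
\[
a(\theta_{x+as}-\theta_x)\approx\psi_s \pmod 1,
\]
with $\psi_s$ independent of $a$ and $x$. Eliminating $\theta_x$ between the relations for $a$ and $a+k$ gives
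\[
a(a+k)(\theta_{u+ks}-\theta_u)\approx-k\psi_s \pmod 1,\qquad u=x+as .
\]
For fixed $u,s,k$ this is a quadratic condition on $a$. It has many solutions only if $\theta_{u+ks}-\theta_u$ is in the major arcs, which is rare.

We do not recover the $U^3$ estimates of \cite{F+}, and we use no result of that paper. Everything that we quote, apart from Theorem \ref{t:WW} and textbook facts, is stated in \S\ref{ss:classical}.

\subsection{Attribution}
The use of the model $\Lambda_{\le Q}$ in this problem, and its dyadic decomposition, come from \cite{F+}, which follows the scheme of Bourgain \cite{B}. Section \ref{s:fixed} uses the $TT^*$ method of Kolmogorov, Seliverstov and Plessner; see \cite{KR,LMS} for other discrete applications. The reduction to Type I and Type II sums is Vinogradov's, and discarding an awkward range by an upper bound is standard in sieve theory \cite{H}. Studying the map from a point to its large frequency goes back to Gowers \cite{G}. Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT} derived relations between such frequencies from multiplicative structure, in a different problem. We have not found Lemmas \ref{l:types} and \ref{l:count} in the literature.

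\subsection{Notation}
We write $\T=\mathbb R/\Z$, and $\|\xi\|$ for the distance from $\xi$ to $\Z$. For real $Y$, $[Y]$ is the set of integers $1\le n\le Y$, and $\E$ denotes an average. The functions $\mu,\phi,\tau$ are the M\"obius, totient and divisor functions, $\pi(Y)$ counts the primes up to $Y$, and $p$ is always prime. The Ramanujan sum is
\begin{equation}\label{e:ram}
c_q(n)\coloneqq\sum_{j\in[q],\,(j,q)=1}e(jn/q)=\sum_{d\mid(q,n)}d\,\mu(q/d).
\end{equation}
We use $W_N^\theta$ also for functions on $\Z$, with $Tx=x+1$. The notation $Y\lesssim Z$ means $Y\le CZ$ with $C$ absolute, and subscripts record any dependence on parameters. We put $t_+\coloneqq\max(t,0)$ and
\[
\LL\coloneqq\log N .
\]

\subsection{Classical Estimates}\label{ss:classical}
We freely use the prime number theorem, Mertens' theorem, and the bounds $\tau(n)\lesssim_\epsilon n^\epsilon$ and $\phi(n)\gtrsim n/\log 2n$. From $\sum_{n\le Y}\tau(n)^2\lesssim Y\log^3Y$ and Cauchy-Schwarz,
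\begin{equation}\label{e:tau}
\sum_{n\in\Pi}\tau(n)\lesssim\bigl(|\Pi|\,Y\log^3Y\bigr)^{1/2},\qquad \Pi\subset[Y],\ Y\ge2 .
\end{equation}
The large sieve inequality \cite[Theorem 7.7]{IK} states that if the points $\psi_i\in\T$ are $1/B$-separated, then
\begin{equation}\label{e:LS}
\sum_i\Bigl|\sum_{b\in[B]}\beta_be(b\psi_i)\Bigr|^2\le2B\sum_{b\in[B]}|\beta_b|^2 .
\end{equation}
For $1\le R\le\sqrt N$, the major arcs at scale $N$ are
\[
\MM_R\coloneqq\{\xi\in\T\colon\|q\xi\|\le R/N\text{ for some }q\in[R]\}.
\]
By Dirichlet's theorem, each $\xi\notin\MM_R$ has an approximation
\begin{equation}\label{e:dir}
|\xi-j/q|\le q^{-2},\qquad(j,q)=1,\qquad R<q\le N/R .
\end{equation}

We need the two estimates behind the three primes theorem \cite[Theorem 3.1 and Lemma 3.1]{V}. Let $(j,q)=1$. If $q\le N$ and $|\xi-j/q|\le q^{-2}$, Vinogradov's bound is
\begin{equation}\label{e:vin}
\Bigl|\sum_{n\le N}\Lambda'(n)e(n\xi)\Bigr|\lesssim\LL^4\bigl(Nq^{-1/2}+N^{4/5}+(Nq)^{1/2}\bigr).
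\end{equation}
If $K$ is fixed, $q\le\LL^K$ and $|\xi-j/q|\le\LL^K/N$, the Siegel-Walfisz theorem gives, for some $c=c(K)>0$,
\begin{equation}\label{e:SW}
\sum_{n\le N}\Lambda'(n)e(n\xi)=\frac{\mu(q)}{\phi(q)}\sum_{n\le N}e\bigl(n(\xi-j/q)\bigr)+O_K\bigl(N\exp(-c\sqrt\LL)\bigr).
\end{equation}

Finally, to pass from bounded to unbounded $f$, and for no other purpose, we use the maximal inequality along the primes \cite{W} (see also \cite{MT}):
\begin{equation}\label{e:wierdl}
\|M_\PP f\|_r\lesssim_r\|f\|_r\quad(1<r\le\infty),\qquad M_\PP f(x)\coloneqq\sup_N\frac1N\sum_{n\le N}|f(T^{p_n}x)| .
\end{equation}

\section{A Maximal Inequality at Fixed Complexity}\label{s:fixed}

This section controls one dyadic piece of the model, over all frequencies and all large scales together.

\begin{proposition}\label{p:fixed}
For $Q$ a power of two, let $M_Qf\coloneqq\sup_{N\ge Q^8}\sup_\theta|W_N^\theta(\Lambda_Q,f)|$. Then for every $\epsilon>0$,
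\[
\|M_Qf\|_{L^2(X)}\lesssim_\epsilon Q^{\epsilon-1/2}\|f\|_{L^2(X)} .
\]
\end{proposition}

The arithmetic input is the following bound, proved after the proposition.

\begin{lemma}\label{l:corr}
Let $N\ge Q^8$, and let $I$ be an interval of at most $N$ integers. For all $h\in\Z$ and $\xi\in\T$,
\[
\Bigl|\sum_{n\in I}\Lambda_Q(n)\Lambda_Q(n+h)e(n\xi)\Bigr|\lesssim_\epsilon NQ^{\epsilon-1}\sum_{d\le Q}\one_{d\mid h}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:fixed}]
We first work on $\Z$. Choose $N_x\ge Q^8$ and $\theta_x\in\T$ arbitrarily, and put $Uf(x)\coloneqq W_{N_x}^{\theta_x}(\Lambda_Q,f)(x)$. It suffices to bound $U$ on $\ell^2(\Z)$, uniformly in these choices. The kernel of $UU^*$ is
\[
K(x,x')=\frac1{N_xN_{x'}}\sum_m\Lambda_Q(m-x)\Lambda_Q(m-x')\,e\bigl((m-x)\theta_x-(m-x')\theta_{x'}\bigr),
\]
where $m$ runs over $(x,x+N_x]\cap(x',x'+N_{x'}]$. If $N_{x'}\le N_x$, Lemma \ref{l:corr} with $N=N_{x'}$ gives
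\[
|K(x,x')|\lesssim_\epsilon Q^{\epsilon-1}\,\frac{\one_{|x-x'|<N_x}}{N_x}\sum_{d\le Q}\one_{d\mid x-x'} .
\]
Let $H_dg(x)\coloneqq\sup_{t\ge1}t^{-1}\sum_{|j|\le t}|g(x+jd)|$. The Hardy-Littlewood maximal inequality, applied on each residue class modulo $d$, bounds $H_d$ on $\ell^2(\Z)$ uniformly in $d$. Since $|K|$ is symmetric, for finitely supported $g$ we have
\begin{align*}
\|U^*g\|_2^2&\le2\sum_{x,x'\colon N_{x'}\le N_x}|K(x,x')g(x)g(x')|\\
&\lesssim_\epsilon Q^{\epsilon-1}\sum_{d\le Q}\frac1d\sum_x|g(x)|H_dg(x)\lesssim_\epsilon Q^{2\epsilon-1}\|g\|_2^2 .
\end{align*}
This proves the proposition on $\Z$.

The passage to $X$ is Calder\'on's transference. Restrict the supremum to $N\le J$, and apply the inequality on $\Z$ to $m\mapsto f(T^m\omega)\one_{[2J]}(m)$, keeping only the points $x\in[J]$ on the left. Square, integrate over $\omega\in X$, divide by $J$, and let $J\to\infty$.
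\end{proof}

\begin{proof}[Proof of Lemma \ref{l:corr}]
Expand $\Lambda_Q(n)\Lambda_Q(n+h)=\sum_\alpha\kappa(\alpha)e(n\alpha)$, over the rationals $\alpha\in\T$ of denominator at most $Q^2$. There are at most $Q^4$ of these, and they are $Q^{-4}$-separated. Hence $|\sum_{n\in I}e(n(\alpha+\xi))|\le Q^4$ for all but at most one $\alpha$. The sum in the lemma is therefore at most $(N+Q^8)\max|\kappa|\le2N\max|\kappa|$.

To bound $\kappa$, take square-free $q,q'\in(Q/2,Q]$, and write $q=tu$, $q'=tv$ with $t=(q,q')$. Then
\[
c_q(n)c_{q'}(n+h)=\prod_{p\mid u}c_p(n)\prod_{p\mid v}c_p(n+h)\prod_{p\mid t}c_p(n)c_p(n+h).
\]
The factors have coprime periods, so their Fourier coefficients multiply. For $p\mid uv$, the coefficients have modulus one, except that the coefficient at zero vanishes. For $p\mid t$, the coefficient at $j/p$ is $\sum_{l\not\equiv0,j\ (p)}e(lh/p)$, of modulus at most $2(p,h)$. So the coefficient of the product at $\alpha$ is at most $\tau(t)\,(t,h)$ in modulus, and it vanishes unless $uv$ divides the denominator of $\alpha$. For a given $\alpha$ this leaves $O_\epsilon(Q^\epsilon)$ pairs $(u,v)$. Therefore
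\[
|\kappa(\alpha)|\lesssim_\epsilon Q^{3\epsilon-2}\sum_{t\le Q}(t,h)\le Q^{3\epsilon-2}\sum_{d\le Q,\ d\mid h}d\cdot\frac Qd ,
\]
which is the required bound after renaming $\epsilon$.
\end{proof}

\section{Comparing the Primes with the Heath-Brown Model}\label{s:compare}

In this section $N$ is larger than an absolute constant, and
\[
z\coloneqq\LL^{250},\qquad y\coloneqq\sqrt N/z,\qquad Q_N\coloneqq\text{the power of two in }[z^{14},2z^{14}).
\]

\begin{proposition}\label{p:compare}
There is an absolute constant $C$ such that whenever $|f|\le1$,
\[
\int_X\Bigl(\sup_\theta\bigl|W_N^\theta(\Lambda'-\Lambda_{\le Q_N},f)\bigr|-C\,\frac{\log\LL}{\LL}\Bigr)_+\,d\nu\lesssim\LL^{-3}.
\]
\end{proposition}

\begin{remark}
The term $\log\LL/\LL$ accounts for products of two primes close to $\sqrt N$, which we discard. It is too large to sum over scales. This does no harm, because it tends to zero uniformly in $x$.
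\end{remark}

Let $E\subset[N]$. We call a family of frequencies $(\theta_x)_{x\in E}$ \emph{spread} if
\begin{equation}\label{e:spread}
\bigl|\{x'\in E\colon\theta_{x'}-\theta_x\in\MM_{z^2}\}\bigr|\le N/z^2\qquad\text{for every }x\in E .
\end{equation}
Given such a family, a function $f\colon\Z\to\mathbb C$ with $|f|\le1$, an integer $a\ge1$ and a finite set $\BB$ of positive integers, put
\[
S(a,\BB)\coloneqq\sum_{x\in E}\Bigl|\sum_{b\in\BB}e(ab\theta_x)f(x+ab)\Bigr| .
\]

\begin{lemma}[Type I and Type II sums]\label{l:types}
Let $(\theta_x)_{x\in E}$ be spread. Then
\begin{equation}\label{e:I}
\sum_{d\le y}S(d,[N/d])\lesssim N^2\LL^{-4}.
\end{equation}
Moreover, if the sets $\BB_a\subset[N/a]$ satisfy $\BB_{a+1}\subset\BB_a$ for all $a$, then
\begin{equation}\label{e:II}
\sum_{z<a\le y}S(a,\BB_a)\lesssim N^2\LL^{-4}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:compare}, assuming Lemma \ref{l:types}]
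It suffices to prove the estimate for $f\colon\Z\to\mathbb C$, with $\int_X$ replaced by $\E_{x\in[N]}$. Indeed, we can then apply it to the sequence $f(T^m\omega)$, $m\ge1$, and integrate in $\omega$. Write $Q=Q_N$ and
\[
F_x(\theta)\coloneqq W_N^\theta(\Lambda'-\Lambda_{\le Q},f)(x).
\]
Bernstein's inequality for trigonometric polynomials gives $\|F_x'\|_\infty\le2\pi N\|F_x\|_\infty$. So for each $x\in[N]$ there is a point $\theta_x$ of the grid $\frac1{10N}\Z/\Z$ with $\|F_x\|_\infty\le2|F_x(\theta_x)|$.

\step{1}{Popular frequencies.}
Call a grid point \emph{popular} if it equals $\theta_x$ for more than $N/(21z^6)$ points $x\in[N]$. There are at most $21z^6$ popular points. Let $E$ be the set of $x\in[N]$ for which $\theta_x$ is not popular.

For a fixed $\xi$, the function $x\mapsto F_x(\xi)$ on $[N]$ is a convolution that involves only $f\one_{[2N]}$. Cauchy-Schwarz, Plancherel's theorem and the classical bound of Lemma \ref{l:fourier} give $\E_{x\in[N]}|F_x(\xi)|\lesssim\LL^4Q^{-1/2}$. Summing over the popular $\xi$,
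\begin{equation}\label{e:popular}
\frac1N\sum_{x\in[N]\setminus E}|F_x(\theta_x)|\lesssim z^6\LL^4Q^{-1/2}\le\LL^4/z .
\end{equation}

For $q\le z^2$, the set $\{\xi\colon\|q\xi\|\le z^2/N\}$ consists of $q$ arcs of length $2z^2/(qN)$, so it contains at most $20z^2+q$ grid points. Thus $\MM_{z^2}$ contains at most $21z^4$ grid points, and $(\theta_x)_{x\in E}$ is spread.

\step{2}{Sieving.}
Let $P\coloneqq\prod_{p\le z}p$, and let $\BB_a$ be the set of integers $1<b\le N/a$ with no prime factor less than $a$. These sets decrease with $a$. Sorting the composite numbers coprime to $P$ by their least prime factor, we find
\[
\one_\PP(n)=\sum_{d\mid P}\mu(d)\one_{d\mid n}-\sum_{z<p\le\sqrt N}\one_{p\BB_p}(n),\qquad z<n\le N .
\]
Let $\rho(n)$, for $n\in[N]$, be the right side with the sums restricted to $d\le y$ and $p\le y$. We estimate what has been left out.

If $y<p\le\sqrt N$, then $N/p<y^2$, so $\BB_p$ consists of primes. Hence
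\[
\sum_{y<p\le\sqrt N}|\BB_p|\lesssim\frac N\LL\sum_{y<p\le\sqrt N}\frac1p\lesssim\frac{N\log\LL}{\LL^2}.
\]
For $d>y$ we use Rankin's trick, with $\sigma=1/\log z$:
\[
\sum_{d\mid P,\ d>y}\frac Nd\le Ny^{-\sigma}\prod_{p\le z}\Bigl(1+\frac3p\Bigr)\lesssim N\exp\Bigl(-\frac{\LL}{3\log z}\Bigr)(\log z)^3\lesssim\frac N{\LL^2}.
\]
The integers $n\le z$ add $O(z)$, so $\sum_{n\le N}|\one_\PP(n)-\rho(n)|\lesssim N\LL^{-2}\log\LL$. Also
\begin{equation}\label{e:logs}
\sum_{p\le N}(\LL-\log p)=\int_1^N\frac{\pi(t)}t\,dt\lesssim\frac N\LL .
\end{equation}
Consequently
\begin{equation}\label{e:l1}
\E_{n\in[N]}|\Lambda'(n)-\LL\rho(n)|\lesssim\frac{\log\LL}\LL .
\end{equation}

\step{3}{Spread frequencies.}
By \eqref{e:ram}, $\Lambda_{\le Q}(n)$ is a linear combination of the functions $\one_{d\mid n}$ with $d\le Q\le y$. The coefficient of $\one_{d\mid n}$ is at most $d\sum_{q\le Q,\,d\mid q}1/\phi(q)\lesssim\log^2Q\lesssim\LL$ in modulus. Thus, on $[N]$,
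\[
w(n)\coloneqq\LL\rho(n)-\Lambda_{\le Q}(n)=\sum_{d\le y}\lambda_d\one_{d\mid n}-\LL\sum_{z<p\le y}\one_{p\BB_p}(n),\qquad|\lambda_d|\lesssim\LL .
\]
Lemma \ref{l:types} now gives
\[
\frac1N\sum_{x\in E}|W_N^{\theta_x}(w,f)(x)|\lesssim\LL^{-3}.
\]
By \eqref{e:l1}, $F_x(\theta_x)$ differs from $W_N^{\theta_x}(w,f)(x)$ by $O(\log\LL/\LL)$ at every $x$. Together with \eqref{e:popular}, this proves the proposition.
\end{proof}

Lemma \ref{l:types} rests on the following count, which is the heart of the argument.

\begin{lemma}\label{l:count}
Let $(\theta_x)_{x\in E}$ be spread, let $z\le A\le y$, and put $B=N/A$. For each integer $|s|<B$, let $\psi_s\in\T$ be arbitrary. Let $\mathcal T$ be the set of integer triples $(x,s,a)$ with $|s|<B$, $A<a\le2A$, $x\in E$, $x+as\in E$ and
\begin{equation}\label{e:relation}
\|a(\theta_{x+as}-\theta_x)-\psi_s\|\le1/B .
\end{equation}
Then $|\mathcal T|\lesssim N^2\LL^{-120/2}=N^2\LL^{-60}$.
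\end{lemma}

\begin{proof}
There are $O(NB)$ pairs $(x,s)$. By Cauchy-Schwarz, it suffices to show that there are $O(N^2A\LL^{-120})$ quadruples $(x,s,a,k)$ with both $(x,s,a)$ and $(x,s,a+k)$ in $\mathcal T$. For such a quadruple, $|k|<A$. Put
\[
u\coloneqq x+as,\qquad\gamma\coloneqq\theta_{u+ks}-\theta_u ,
\]
noting that $u$ and $u+ks$ lie in $E$. Multiply the relation \eqref{e:relation} for $a+k$ by $a$, multiply the relation for $a$ by $a+k$, and subtract. The terms in $\theta_x$ cancel, leaving
\begin{equation}\label{e:quadratic}
\|a(a+k)\gamma+k\psi_s\|\le4A/B=4A^2/N .
\end{equation}
We count in the variables $(u,s,k,a)$. There are $O(N^2)$ triples $(u,s,k)$, and $\gamma$ depends only on this triple.

\smallskip
\emph{Case 1: $\gamma\in\MM_{z^2}$.} Fix $u$. There are $O(A+B)=O(N/z)$ pairs $(s,k)$ with $ks=0$. For the other pairs, \eqref{e:spread} confines $|ks|$ to a subset of $[N]$ of size at most $N/z^2$. By \eqref{e:tau}, there are $O(N\LL^{3/2}/z)$ such pairs. Allowing all $u$ and $a$, this case contributes $O(N^2A\LL^{3/2}/z)$, which is acceptable.

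\smallskip
\emph{Case 2: $\gamma\notin\MM_{z^2}$.} Fix $(u,s,k)$, and let $V$ be the number of $a\in(A,2A]$ that satisfy \eqref{e:quadratic}. If $a_1>a_2$ are two of them, then $n=(a_1-a_2)(a_1+a_2+k)$ belongs to
\[
\Pi\coloneqq\{n\in[5A^2]\colon\|n\gamma\|\le8A^2/N\}.
\]
Each $n$ arises from at most $\tau(n)$ pairs $(a_1,a_2)$. Choose $j/q$ for $\gamma$ as in \eqref{e:dir}, so that $z^2<q\le N/z^2$. When $n$ runs over an interval of length $q/2$, the points $n\gamma$ are $1/(2q)$-separated. Hence
\[
|\Pi|\lesssim\Bigl(\frac{A^2}q+1\Bigr)\Bigl(\frac{qA^2}N+1\Bigr)=\frac{A^4}N+\frac{A^2}q+\frac{qA^2}N+1\le\frac{4A^2}{z^2},
\]
because $z\le A\le\sqrt N/z$. Now \eqref{e:tau} gives $V(V-1)\lesssim A^2\LL^{3/2}/z$, and so $V\lesssim A\LL^{-120}$. This case therefore contributes $O(N^2A\LL^{-120})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:types}]
We remove $f$, and then treat small and large $a$ separately.

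\step{1}{Removing $f$.}
Suppose that $\BB\subset[B]$ and $aB\le2N$. Replace the absolute values in $S(a,\BB)$ by unimodular factors $g(x)$, and group the terms according to $m=x+ab\in[3N]$. By Cauchy-Schwarz,
\[
S(a,\BB)^2\le3N\sum_m\Bigl|\sum_{\substack{x\in E,\ b\in\BB\\x+ab=m}}g(x)e(ab\theta_x)\Bigr|^2 .
\]
Expand the square. The equation $x+ab=x'+ab'$ means that $x'=x+as$ and $b=b'+s$ for some $|s|<B$. The phase is then $as\theta_x-ab'(\theta_{x+as}-\theta_x)$. Summing first in $b'$, we obtain
\begin{equation}\label{e:CS}
S(a,\BB)^2\le3N\sum_{|s|<B}\ \sum_{x\colon x,\,x+as\in E}\bigl|G_s\bigl(a(\theta_{x+as}-\theta_x)\bigr)\bigr|,
\end{equation}
where $G_s(\xi)\coloneqq\sum_{b\colon b,\,b+s\in\BB}e(b\xi)$.

\step{2}{Reducing \eqref{e:I} to \eqref{e:II}.}
The terms of \eqref{e:I} with $d>z$ are covered by \eqref{e:II}. For $d\le z$, use \eqref{e:CS} with $a=d$, $B=N/d$ and $\BB=[B]$, so that $G_s$ is a geometric series. Fix $x$. If $\theta_{x+ds}-\theta_x\notin\MM_{z^2}$, then $\|d(\theta_{x+ds}-\theta_x)\|>z^2/N$, and the summand is at most $N/z^2$. By \eqref{e:spread} there are at most $N/z^2$ other values of $s$, and each contributes at most $N/d$. Thus $S(d,[N/d])^2\lesssim N^4/(dz^2)$, and
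\[
\sum_{d\le z}S(d,[N/d])\lesssim N^2z^{-1/2}\le N^2\LL^{-4}.
\]

\step{3}{Reducing \eqref{e:II} to a single set.}
Cover $(z,y]$ by $O(\LL)$ intervals $(A,2A]$ with $z\le A\le y$. Fix one of them and put $B=N/A$. Sort the $a$ in this interval into $O(\LL^5)$ classes, according to the integer part of $\LL^5|\BB_a|/B$. The sets $\BB_a$ are nested, so each differs from the smallest set in its class by at most $B\LL^{-5}$ elements. Replacing each set by that smallest set costs $O(A\cdot NB\LL^{-5})=O(N^2\LL^{-5})$ on this interval. It therefore suffices to prove, for a fixed $\BB\subset[B]$, that
\begin{equation}\label{e:single}
\sum_{A<a\le2A}S(a,\BB)\lesssim N^2\LL^{-10}.
\end{equation}

\step{4}{Counting large values.}
For each $s$, choose a maximal $1/B$-separated subset of $\{\xi\colon|G_s(\xi)|>B\LL^{-20}\}$. By \eqref{e:LS} it has at most $2\LL^{40}$ points. Applying Lemma \ref{l:count} at most $2\LL^{40}$ times, with $\psi_s$ the $i$th of these points at the $i$th application, we see that there are $O(N^2\LL^{-20})$ triples $(x,s,a)$ for which the summand in \eqref{e:CS} exceeds $B\LL^{-20}$. There are $O(N^2)$ triples in all, and $|G_s|\le B$. Hence
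\[
\sum_{A<a\le2A}S(a,\BB)^2\lesssim N^3B\LL^{-20}.
\]
Since $AB=N$, Cauchy-Schwarz gives \eqref{e:single}.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{t:primes}]
Suppose first that $|f|\le1$. Put $N_j\coloneqq\lceil\exp(\sqrt j)\rceil$, so that $N_{j+1}/N_j\to1$ and $\sum_j(\log N_j)^{-3}<\infty$. Almost every $x$ has the following three properties.
\begin{enumerate}
\item The averages $W_N^\theta(1,f)(x)$ converge for all $\theta$, by Theorem \ref{t:WW}.
\item The sum $\sum_QM_Qf(x)$ over all powers of two is finite, by Proposition \ref{p:fixed}.
\item $\sup_\theta|W_{N_j}^\theta(\Lambda'-\Lambda_{\le Q_{N_j}},f)(x)|\to0$, by Proposition \ref{p:compare} summed over large $j$.
\end{enumerate}
Fix such an $x$, and any $\theta$. Each $\Lambda_Q$ is a finite linear combination of characters, so $W_N^\theta(\Lambda_Q,f)(x)$ converges by (1). For large $N$ we have $Q_N^8\le N$, so in the sum
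\[
W_N^\theta(\Lambda_{\le Q_N},f)(x)=\sum_{Q\le Q_N}W_N^\theta(\Lambda_Q,f)(x)
\]
the term indexed by $Q$ is at most $M_Qf(x)$ in modulus. By (2) and dominated convergence, the sum converges as $N\to\infty$. By (3), $W_{N_j}^\theta(\Lambda',f)(x)$ converges too.

For $N_j\le N<N_{j+1}$, the prime number theorem and $|f|\le1$ give
\[
|W_N^\theta(\Lambda',f)(x)-W_{N_j}^\theta(\Lambda',f)(x)|\le\frac1N\sum_{N_j<p\le N}\log p+\Bigl(\frac1{N_j}-\frac1N\Bigr)\sum_{p\le N_j}\log p=o(1).
\]
So $W_N^\theta(\Lambda',f)(x)$ converges along all $N$. By \eqref{e:logs} and $\pi(N)\sim N/\log N$, it differs by $o(1)$ from $\pi(N)^{-1}\sum_{p\le N}e(p\theta)f(T^px)$. This proves the theorem for bounded $f$ and $\Phi(t)=e(t)$.

Now let $f\in L^r(X)$ with $1<r<\infty$, and choose bounded $f_k$ with $\|f-f_k\|_r\le2^{-k}$. By \eqref{e:wierdl}, $M_\PP(f-f_k)\to0$ almost everywhere. So for almost every $x$, the averages of $f$ are limits, uniformly in $N$ and $\theta$, of the convergent averages of the $f_k$. Hence they converge for all $\theta$.

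Finally, as $\theta$ is arbitrary, the conclusion holds for every trigonometric polynomial $\Phi$ on the same set of full measure. It extends to continuous $\Phi$ by uniform approximation, at every point of that set where $M_\PP f(x)<\infty$.
\end{proof}

\begin{remark}
If $f$ is bounded and $\sup_\theta|W_N^\theta(1,f)(x)|\to0$ almost everywhere, then the same dominated convergence argument, with the supremum in $\theta$ inside, shows that the prime averages tend to zero uniformly in $\theta$ almost everywhere. This recovers the uniform statement that \cite{F+} obtains for weakly mixing functions.
\end{remark}

\appendix

\section{Fourier Approximation by the Heath-Brown Model}

For completeness, we deduce the standard estimate used in \eqref{e:popular} from \eqref{e:vin} and \eqref{e:SW}.

\begin{lemma}\label{l:fourier}
For large $N$ and $Q=Q_N$,
\[
\sup_{\xi\in\T}\Bigl|\sum_{n\le N}(\Lambda'-\Lambda_{\le Q})(n)e(n\xi)\Bigr|\lesssim N\LL^4Q^{-1/2}.
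\]
\end{lemma}

\begin{proof}
Let $D(\beta)\coloneqq\sum_{n\le N}e(n\beta)$, so that $|D(\beta)|\le1/(2\|\beta\|)$. Among the reduced fractions with denominator at most $Q$, let $j/q$ be one nearest to $\xi$. All the others are at distance at least $1/(2Q^2)$ from $\xi$. Expanding the Ramanujan sums, we get
\[
\sum_{n\le N}\Lambda_{\le Q}(n)e(n\xi)=\frac{\mu(q)}{\phi(q)}D(\xi-j/q)+O(Q^3).
\]
If $\|\xi-j/q\|\le Q/N$, the lemma follows from \eqref{e:SW}, since $Q\le\LL^{3501}$. Otherwise the right side is $O(N/Q+Q^3)$, and $\xi\notin\MM_Q$. Then \eqref{e:dir} and \eqref{e:vin} bound the sum with weight $\Lambda'$ by $O(N\LL^4Q^{-1/2})$.
\end{proof}

\end{document}
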